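\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[When the full Hao-Ng isomorphism holds]{Crossed product correspondences: when the full Hao-Ng isomorphism holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cuntz-Pimsner construction is known to commute with reduced crossed products, but not always with full ones. We determine the actions of a locally compact group $G$ on a $C^*$-algebra $A$ for which the full Hao-Ng isomorphism holds for every equivariant correspondence over $A$. They are those for which the full and reduced crossed products agree on every invariant quotient of $A$. For every nonamenable group the isomorphism fails even up to Morita equivalence. We also show that Katsura ideals commute with reduced crossed products precisely when $G$ is exact.
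\end{abstract}
\maketitle

\section{Introduction}

Let a locally compact group $G$ act on a nondegenerate $C^*$-correspondence $(X,A)$. One can then form a crossed product and a Cuntz-Pimsner algebra in either order, and Hao and Ng \cite{HN} proved that
\begin{equation}\label{iso}
\OO_X\rtimes G\cong\OO_{X\rtimes G}
\end{equation}
when $G$ is amenable. Our aim is to find out exactly how much amenability this requires.

B\'edos, Kaliszewski, Quigg and Robertson \cite{BKQR} showed that \eqref{iso} follows from the equality $J_X\rtimes G=J_{X\rtimes G}$ of Katsura ideals. For discrete $G$ they obtained \eqref{iso} when the action on $A$ has Exel's approximation property. For discrete exact $G$ they obtained $J_X\rtimes_rG=J_{X\rtimes_rG}$, and with it the reduced version of \eqref{iso}. They left open whether either equality of ideals holds in general.

The reduced isomorphism has since been proved for discrete groups by Katsoulis \cite{Katsoulis}, for hyperrigid correspondences by Katsoulis and Ramsey \cite{KR}, and in general by Dor-On and Thompson \cite{DT1}. Mukohara and Suzuki \cite{MS} gave a short proof, and Paraskevas \cite{Par} extended the result to product systems. The full isomorphism holds for row-finite graphs \cite{KR}, but counterexamples were found in \cite{DT2} and \cite{MS}. In particular, by \cite[Theorem~A]{DT2}, each countable nonamenable group has a quasi-free action on $\OO_\infty$ for which the canonical map in \eqref{iso} is not injective. Two further obstructions, for hyperrigid correspondences, are given in \cite[Theorems~B and~C]{DT2}.

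We replace these sufficient conditions and obstructions by a characterization. Fix an action of $G$ on $A$. Our main result, Theorem~\ref{main}, says that \eqref{iso} holds canonically for all $G$-correspondences over $A$ if and only if
\begin{equation}\label{rr}
(A/I)\rtimes G=(A/I)\rtimes_rG\quad\text{for every invariant ideal $I$ of $A$.}
\end{equation}
There is no countability, exactness or discreteness assumption. If \eqref{rr} fails, then for some correspondence over $A\oplus A$ the two sides of \eqref{iso} are not even Morita equivalent. For exact groups, \eqref{rr} reduces to $A\rtimes G=A\rtimes_rG$.

We also treat the problems in which only the group, or only the correspondence, is fixed. The Hao-Ng theorem has a converse for all locally compact groups, even up to Morita equivalence (Theorem~\ref{groups}). A hyperrigid correspondence satisfies \eqref{iso} canonically for all group actions exactly when it admits an equivariant weak expectation (Theorem~\ref{fixed}). In the reduced setting, $J_X\rtimes_rG=J_{X\rtimes_rG}$ holds for all $X$ if and only if $G$ is exact (Theorem~\ref{exact}), which settles the question of \cite{BKQR}. Finally, the reduced crossed product is the only correspondence crossed-product functor with a Hao-Ng theorem (Theorem~\ref{exotic}). The main tool is a sharp upper bound for the Katsura ideal of a crossed product.

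\section{Preliminaries}

All correspondences are nondegenerate and all ideals are closed. For a correspondence $(Y,B)$ we write:
\begin{itemize}
\item $\phi_Y$ for the left action, and $J_Y=\phi_Y^{-1}(\KK(Y))\cap(\ker\phi_Y)^\perp$ for the Katsura ideal, which is the largest ideal that $\phi_Y$ maps injectively into $\KK(Y)$;
\item $\FF_Y=B\oplus Y\oplus Y^{\otimes2}\oplus\cdots$ for the Fock module, on which the Toeplitz algebra $\TT_Y\supset B$ acts faithfully;
\item $t(\xi)\in\TT_Y$ for the creation operator of a vector $\xi$ in the algebraic Fock module, and $k(\xi)$ for its image in $\OO_Y$;
\item $t^{(1)}:\KK(Y)\to\TT_Y$ for the homomorphism $\theta_{\xi,\eta}\mapsto t(\xi)t(\eta)^*$;
\item $E:\TT_Y\to B$ for compression to the first summand of $\FF_Y$;
\item $\partial_Y(b)=b-t^{(1)}(\phi_Y(b))$ for $b\in\phi_Y^{-1}(\KK(Y))$.
\end{itemize}
See \cite{Katsura} for background. The operator $\partial_Y(b)$ acts as $b$ on the first summand of $\FF_Y$ and as $0$ on the others. If $L$ is an ideal of $B$ inside $\phi_Y^{-1}(\KK(Y))$, then $\partial_Y(L)$ generates the ideal $\KK(\FF_YL)$ of $\TT_Y$, which is Morita equivalent to $L$. Applying $E$ shows that
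\begin{equation}\label{detect}
\partial_Y(b)\in\KK(\FF_YL)\iff b\in L.
\end{equation}
We have $\OO_Y=\TT_Y/\KK(\FF_YJ_Y)$. By the Gauge-Invariant Uniqueness Theorem \cite[Theorem~6.4]{Katsura}, every nonzero gauge-invariant ideal of $\OO_Y$ contains a nonzero element of $B$.

The following device is familiar from simplicity proofs for $\OO_\infty$ and its relatives; compare \cite{Kumjian}.

\begin{lem}\label{escape}
Let $(z_i)_{i\in S}$ be a bounded family in $Y$ such that $i\mapsto\|\inn{\xi}{z_i}\|$ lies in $c_0(S)$ for each $\xi\in Y$. For every $w\in\TT_Y$ and $\varepsilon>0$ there is a finite set $F\subset S$ such that
\[
\|t(z_i)^*w\,t(z_j)-\inn{z_i}{E(w)z_j}\|<\varepsilon\quad\text{for }i,j\notin F.
\]
\end{lem}

\begin{proof}
The elements $w$ for which this holds for all $\varepsilon$ form a closed subspace containing $B$. It also contains $t(\xi)w'$ and $w't(\xi)^*$ for $\xi\in Y$ and $w'\in\TT_Y$, because $E$ kills these elements and $t(z_i)^*t(\xi)=\inn{z_i}{\xi}$. So it is all of $\TT_Y$.
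\end{proof}

Now let $\alpha$ be an action of a locally compact group $G$ on $A$. A \emph{$G$-correspondence over $A$} is a correspondence $(X,A)$ with a continuous action of $G$ compatible with $\alpha$. We use the following facts from \cite{EKQR,Williams}.
\begin{itemize}
\item The full crossed product preserves short exact sequences.
\item An injective equivariant homomorphism $C\to D$ induces an injection $C\rtimes_rG\to D\rtimes_rG$. Likewise, an injective nondegenerate equivariant homomorphism $C\to M(D)$ induces an injection $C\rtimes_rG\to M(D\rtimes_rG)$.
\item $\KK(X\rtimes G)=\KK(X)\rtimes G$ and $\phi_{X\rtimes G}=\phi_X\rtimes G$, and similarly for reduced crossed products.
\end{itemize}

By \cite[Theorem~3.1]{BKQR} we may identify $\TT_X\rtimes G$ with $\TT_{X\rtimes G}$, so that the copies of $C_c(G,A)$ and $C_c(G,X)$ match. Both sides of \eqref{iso} are quotients of this algebra. We say that $X$ has the \emph{Hao-Ng property} if they are the same quotient, that is, if \eqref{iso} holds canonically. One direction of the last assertion below is \cite[Theorem~4.1]{BKQR}.

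\begin{prop}\label{criterion}
Put $Y=X\rtimes G$. Then
\[
\OO_X\rtimes G=\TT_Y/\KK\bigl(\FF_Y(J_X\rtimes G)\bigr).
\]
Hence $X$ has the Hao-Ng property if and only if $J_X\rtimes G=J_{X\rtimes G}$.
\end{prop}

\begin{proof}
The kernel of $\TT_X\to\OO_X$ is generated by $\partial_X(J_X)$. By exactness, the kernel of $\TT_X\rtimes G\to\OO_X\rtimes G$ is generated by the functions $\partial_X\circ f$ with $f\in C_c(G,J_X)$. Since $t_Y^{(1)}=t_X^{(1)}\rtimes G$, we have $\partial_X\circ f=\partial_Y(f)$. This proves the formula, and the last assertion follows from \eqref{detect}.
\end{proof}

For an invariant ideal $I$ of $A$, put
\begin{align*}
R(I)&=\ker\bigl(A\rtimes G\to(A/I)\rtimes_rG\bigr),\\
R_r(I)&=\ker\bigl(A\rtimes_rG\to(A/I)\rtimes_rG\bigr).
\end{align*}
The action is \emph{regular} if $A\rtimes G=A\rtimes_rG$. Thus $I\rtimes G\subset R(I)$, with equality exactly when the action on $A/I$ is regular. We call $\alpha$ \emph{residually regular} if \eqref{rr} holds. We call it \emph{exact} if $R_r(I)=I\rtimes_rG$ for all $I$, so that $G$ is exact when all of its actions are. For a regular action we have $R(I)=R_r(I)$ and $I\rtimes G=I\rtimes_rG$. Therefore an action is residually regular if and only if it is regular and exact.

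\section{Katsura ideals of crossed products}

This section determines how large $J_{X\rtimes G}$ and $J_{X\rtimes_rG}$ can be once $J_X$ is given.

\begin{thm}\label{bound}
Let $I$ be an invariant ideal of $A$. Every $G$-correspondence $X$ over $A$ with $J_X=I$ satisfies
\[
J_{X\rtimes G}\subset R(I)\quad\text{and}\quad I\rtimes_rG\subset J_{X\rtimes_rG}\subset R_r(I).
\]
Moreover, there is one such correspondence for which both upper bounds are attained.
\end{thm}

We prove the bounds and their sharpness separately. The first lemma uses the same properties of reduced crossed products as the proof of the reduced isomorphism in \cite[Section~6]{MS}.

\begin{lem}\label{upper}
The inclusions in Theorem~\ref{bound} hold.
\end{lem}

\begin{proof}
Put $K=\KK(X)$ and $N=\ker\phi_X$. The map $\phi_X\rtimes_rG$ sends $I\rtimes_rG$ injectively into $K\rtimes_rG$. This gives the lower bound, as in \cite[Theorem~5.3]{BKQR}.

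For the upper bounds, define $\rho:A\to M(K)\oplus M(N)=M(K\oplus N)$ by $\rho(a)=(\phi_X(a),a|_N)$. Regard $K$ as $K\oplus0$, and let
\[
C=\rho(A)+K.
\]
This is a nondegenerate $C^*$-subalgebra of $M(K\oplus N)$ on which $G$ acts continuously. We have $\rho(a)\in K$ exactly when $\phi_X(a)\in K$ and $aN=0$, that is, when $a\in I$. So $\rho$ induces an equivariant isomorphism $A/I\cong C/K$.

Let $b$ lie in $J_{X\rtimes G}$ or in $J_{X\rtimes_rG}$, and let $b'$ be its image in $A\rtimes_rG$. Since $b$ acts compactly, $x=(\phi_X\rtimes_rG)(b')$ belongs to $K\rtimes_rG$. Since $C_c(G,N)$ lies in the kernel of the left action, $b'(N\rtimes_rG)=0$. Thus the element
\[
(\rho\rtimes_rG)(b')-x\in C\rtimes_rG
\]
acts as zero on both summands of $(K\oplus N)\rtimes_rG$. As $C\rtimes_rG$ acts faithfully on this algebra, $(\rho\rtimes_rG)(b')=x$. The map $C\rtimes_rG\to(C/K)\rtimes_rG$ kills $x$, so $b'\in R_r(I)$. In the full case this says that $b\in R(I)$.
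\end{proof}

For sharpness, choose a nondegenerate representation $\pi$ of $A$ on a Hilbert space $H_0$, with kernel $I$ and of the form $\pi_0\otimes1_{\ell^2}$. Let $(\tilde\pi,\lambda)$ be the associated regular covariant representation on $H=L^2(G,H_0)$:
\[
(\tilde\pi(a)h)(s)=\pi(\alpha_s^{-1}(a))h(s),\qquad(\lambda_rh)(s)=h(r^{-1}s).
\]
Give the Hilbert $A$-module $H\otimes A$ the left action $\tilde\pi\otimes1$ and the $G$-action $\lambda\otimes\alpha$. Adding two copies of the identity correspondence, we get a $G$-correspondence
\[
X_I=A\oplus A\oplus(H\otimes A).
\]
The second copy of $A$ matters only in Theorem~\ref{groups}. The effect of the construction for $A=\C$ is that exhibited in \cite[Theorem~A]{DT2}.

\begin{lem}\label{model}
We have $J_{X_I}=I$. Let $B$ be any $C^*$-completion of $C_c(G,A)$ between the full and the reduced one, and let $Y$ be the corresponding completion of $C_c(G,X_I)$. Then
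\begin{equation}\label{Y}
Y\cong B\oplus B\oplus(H\otimes B),\qquad
\phi_Y(b)=b\oplus b\oplus\bigl((\tilde\pi\times\lambda)(b)\otimes1\bigr).
\end{equation}
In particular, $\phi_Y$ is injective and $J_Y=\ker\bigl(B\to(A/I)\rtimes_rG\bigr)$.
\end{lem}

\begin{proof}
An operator $T\otimes1$ on $H\otimes A$ or $H\otimes B$, with $T$ of the form $T_0\otimes1_{\ell^2}$, is compact only if it is zero. Indeed, compact operators take each sequence $h\otimes e_n\otimes c$ to a null sequence. As $\ker\tilde\pi=I$ and $\phi_{X_I}$ is injective, we get $J_{X_I}=I$.

Sending $h\otimes f$ to the function $s\mapsto h\otimes f(s)$, for $f\in C_c(G,A)$, identifies $H\otimes B$ with the completion of $C_c(G,H\otimes A)$. The left action becomes the integrated form of $(\tilde\pi\otimes1,\lambda\otimes u)$, where $u:G\to M(B)$ is the canonical representation.

We now apply Fell's absorption principle. View $H\otimes B$ as a completion of $C_c(G,H_0\otimes B)$, and define a unitary $W$ by
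\[
(W\xi)(s)=(1\otimes u_s^*)\xi(s).
\]
It commutes with $\tilde\pi(A)\otimes1$, and $W(\lambda_r\otimes u_r)W^*=\lambda_r\otimes1$. This proves \eqref{Y}. By the first paragraph, $\phi_Y(b)$ is compact if and only if $(\tilde\pi\times\lambda)(b)=0$. Finally, $\tilde\pi\times\lambda$ factors through a faithful representation of $(A/I)\rtimes_rG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Combine Lemma~\ref{upper} with the full and reduced cases of Lemma~\ref{model}.
\end{proof}

\section{Hao-Ng for full crossed products}

We come to the main result.

\begin{thm}\label{main}
For an action $\alpha$ of a locally compact group $G$ on a $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is residually regular;
\item every $G$-correspondence over $A$ has the Hao-Ng property;
\item for every $G$-correspondence $X$ over $A$ there is some isomorphism $\OO_X\rtimes G\cong\OO_{X\rtimes G}$ intertwining the gauge actions;
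\item for every $G$-correspondence $X$ over $(A\oplus A,\alpha\oplus\alpha)$, the algebras $\OO_X\rtimes G$ and $\OO_{X\rtimes G}$ are Morita equivalent.
\end{enumerate}
In this case, every $G$-correspondence $X$ over $A$ satisfies
\[
\OO_X\rtimes_rG=\OO_X\rtimes G\cong\OO_{X\rtimes G}=\OO_{X\rtimes_rG}.
\]
\end{thm}

To exclude noncanonical isomorphisms we need invariants, and the next two lemmas supply them. If $D$ carries a circle action, $D_n$ denotes its $n$th spectral subspace.

\begin{lem}\label{gauge}
If the action on $A/I$ is not regular, there is no gauge-equivariant isomorphism between $\OO_{X_I}\rtimes G$ and $\OO_{X_I\rtimes G}$.
\end{lem}

\begin{proof}
Put $B=A\rtimes G$ and $Y=X_I\rtimes G$. In any gauge-equivariant quotient $D$ of $\TT_Y$, the spaces $D_n$ with $n\ge1$ lie in the closed span of $t(Y)D$.

First let $D=\OO_{X_I}\rtimes G$. By Lemma~\ref{model}, there is $b\in J_Y=R(I)$ with $b\notin I\rtimes G$. By Proposition~\ref{criterion} and \eqref{detect}, the image $x$ of $\partial_Y(b)$ in $D$ is nonzero. It lies in $D_0$, and $xD_1=0$ because $\partial_Y(b)t(Y)=0$.

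Now let $D=\OO_Y$, and suppose that $x\in D_0$ satisfies $xD_1=0$. We show that $x=0$. We have $xk(Y)=0$, so $xD_n=0$ for all $n\ge1$. Hence, for homogeneous $d,e\in D$, we have $dxeD_m=0$ for all large $m$. It follows that each $y$ in the ideal generated by $x$ satisfies
\[
\lim_{m\to\infty}\ \sup\{\|y\,k(\xi)\|:\xi\in Y^{\otimes m},\ \|\xi\|\le1\}=0.
\]
Since $\phi_Y$ is injective, so is the left action on each $Y^{\otimes m}$. For $y\in B$ the supremum therefore equals $\|y\|$. So the gauge-invariant ideal generated by $x$ meets $B$ trivially, and $x=0$.
\end{proof}

\begin{lem}\label{morita}
If the action on $A/I$ is not regular, there is a $G$-correspondence $X$ over $A\oplus A$ such that $\OO_X\rtimes G$ and $\OO_{X\rtimes G}$ are not Morita equivalent.
\end{lem}

\begin{proof}
Put $B=A\rtimes G$, and fix an uncountable cardinal $\kappa$ larger than the density character of $B$. Let
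\[
X=X_I\oplus(\ell^2(\kappa)\otimes A),
\]
regarded as a right Hilbert module over the second copy of $A$, with $G$ acting on the new summand by $1\otimes\alpha$. Let $(a_1,a_2)$ act on the left by $\phi_{X_I}(a_1)\oplus(1\otimes a_2)$. Then
\[
Y=X\rtimes G=(X_I\rtimes G)\oplus(\ell^2(\kappa)\otimes B)
\]
is a correspondence over the sum $B_1\oplus B_2$ of two copies of $B$. Both $\phi_X$ and $\phi_Y$ are injective, and Lemma~\ref{model} gives
\[
J_X=I\oplus0,\qquad J_Y=R(I)\oplus0.
\]
Since $YB_1=0$, we have $\FF_Y=B_1\oplus\FF_YB_2$. So $\KK(\FF_YL)=\partial_Y(L)\cong L$ for every ideal $L\subset J_Y$. By Proposition~\ref{criterion}, $\OO_X\rtimes G$ has a nonzero ideal $Q\cong R(I)/(I\rtimes G)$, whose density character is less than $\kappa$.

Any algebra $D$ Morita equivalent to $\OO_X\rtimes G$ then has a nonzero hereditary subalgebra of density character less than $\kappa$. To see this, take an imprimitivity bimodule $\mathcal E$ and a nonzero $\xi\in Q\mathcal E$. In the linking algebra, $\xi\xi^*\in Q$ and $\xi^*\xi\in D$ generate isomorphic hereditary subalgebras. It remains to show that $\OO_Y$ has no such subalgebra.

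The representation of $\TT_Y$ on $\FF_YB_2$ kills $\partial_Y(J_Y)$, is injective on $B_1\oplus B_2$, and has a gauge action. So it gives a faithful representation of $\OO_Y$. Let $d\in\OO_Y$ be positive and nonzero, with lift $\tilde d\in\TT_Y$. Choose $\zeta\in\FF_YB_2$ with finitely many nonzero components such that $b=\inn{\zeta}{d\zeta}\ne0$. Then $b$ is a positive element of $B_2$, and $w=t(\zeta)^*\tilde d\,t(\zeta)$ satisfies $E(w)=b$.

Apply Lemma~\ref{escape} to the vectors $z_i=e_i\otimes b\in\ell^2(\kappa)\otimes B$, with $\varepsilon=1,\frac12,\frac13,\dots$. For $i,j$ outside a countable set we get $t(z_i)^*w\,t(z_j)=\delta_{ij}b^3$. For these indices, the elements $x_i=d^{1/2}k(\zeta)k(z_i)$ satisfy $x_i^*x_j=\delta_{ij}b^3$. So the $x_ix_i^*$ are $\kappa$ mutually orthogonal positive elements of $\overline{d\OO_Yd}$, all of norm $\|b\|^3$. Thus $\overline{d\OO_Yd}$ has density character at least $\kappa$.
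\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1), and let $X$ be a $G$-correspondence over $A$. Since $A\rtimes G=A\rtimes_rG$, we have $X\rtimes G=X\rtimes_rG$ and $J_X\rtimes G=J_X\rtimes_rG$. Theorem~\ref{bound} gives
\[
J_X\rtimes G\subset J_{X\rtimes G}\subset R(J_X)=J_X\rtimes G,
\]
where the last equality is regularity of the action on $A/J_X$. So (2) holds by Proposition~\ref{criterion}. We have also shown that $J_X\rtimes_rG=J_{X\rtimes_rG}$. For a regular action this implies $\OO_X\rtimes G=\OO_X\rtimes_rG$ \cite[Corollary~5.4]{BKQR}, which proves the final assertion.

The canonical isomorphism is gauge-equivariant, so (2) implies (3). By Lemma~\ref{gauge}, (3) implies (1). If $\alpha$ is residually regular then so is $\alpha\oplus\alpha$, and hence (1) implies (4). By Lemma~\ref{morita}, (4) implies (1).
\end{proof}

\begin{cor}\label{amenable}
Let a locally compact group $G$ act on $A$.
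\begin{enumerate}
\item If the action has Exel's approximation property, then every $G$-correspondence over $A$ has the Hao-Ng property.
\item If $G$ is exact, then every $G$-correspondence over $A$ has the Hao-Ng property if and only if $A\rtimes G=A\rtimes_rG$. For commutative $A$, this happens if and only if the action is amenable in the sense of \cite{BEW}.
\end{enumerate}
\end{cor}

\begin{proof}
The approximation property passes to quotients, and it implies regularity \cite[Theorem~3.9]{EN}. For exact $G$, regularity and residual regularity coincide. By \cite{BEW}, an action of an exact group on a commutative algebra is regular if and only if it is amenable.
\end{proof}

Part (1) removes the discreteness assumption from \cite[Theorem~5.5(2)]{BKQR}. The approximation property is equivalent to amenability of the action \cite{OS}. It is not necessary in general, since \cite{BEW} contains regular nonamenable actions of exact groups.

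Next we fix only the group. The counterexamples can then be taken very small. Obstructions of the type used for (4) below appear in \cite{DT2,MS}; the new points are that $G$ is arbitrary and that no Morita equivalence exists.

\begin{thm}\label{groups}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item every $G$-correspondence has the Hao-Ng property;
\item $\OO_X\rtimes G$ is Morita equivalent to $\OO_{X\rtimes G}$ for every $G$-correspondence $X$ over $\C$;
\item $\OO_X\rtimes G$ is Morita equivalent to $\OO_{X\rtimes G}$ for every finitely generated projective $G$-correspondence $X$ with injective left action over a unital commutative $C^*$-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
That (1) implies (2) is the Hao-Ng theorem, and (2) implies (3) and (4). Suppose that $G$ is not amenable.

We use the following Morita invariant. A $C^*$-algebra has an \emph{elementary subquotient} if some quotient of some ideal is the algebra of compact operators on a nonzero Hilbert space. Equivalently, the image of some irreducible representation contains the compact operators. No algebra $D\otimes\OO_2$ has this property. Indeed, $\OO_2$ is simple and nuclear, so each nonzero subquotient has the form $D'\otimes\OO_2$ and is not of type I.

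\smallskip
\emph{Failure of} (3). Take $A=\C$, $I=0$ and $H_0=\ell^2$, so that
\[
X=X_0=\C^2\oplus(L^2(G)\otimes\ell^2).
\]
Put $B=C^*(G)$, $Y=X\rtimes G$ and $L=\ker(B\to C_r^*(G))$. Then $J_X=0$ and $J_Y=L$. The trivial representation of $G$ is nonzero on $L$, because $G$ is not amenable. So the ideal $\KK(\FF_YL)$ of $\OO_X\rtimes G=\TT_Y$ has an elementary subquotient. Suppose, for a contradiction, that $\sigma$ is an irreducible representation of $\OO_Y$ on $\mathcal H$ whose image contains the compact operators.

Assume first that $\sigma(L)\ne0$. The basis of $\C^2$ gives isometries $s_1,s_2\in M(\OO_Y)$ with orthogonal ranges, and they commute with $B$. For $l\in L$ we have $\phi_Y(l)=l\oplus l\oplus0$, so $l=l(s_1s_1^*+s_2s_2^*)$ in $\OO_Y$. Hence $L$, $s_1$ and $s_2$ define a representation of $L\otimes\OO_2$ on $\mathcal H'=\overline{\sigma(L)\mathcal H}$.

In the coordinates \eqref{Y} we have $l\,k(b_1,b_2,z)=s_1lb_1+s_2lb_2$. By induction, $L\OO_YL$ lies in the closed span of the elements $s_\mu l s_\nu^*$, where $\mu,\nu$ are words in $\{1,2\}$ and $l\in L$. The image of $L\otimes\OO_2$ therefore contains the compact operators on $\mathcal H'$, which is impossible.

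Assume now that $\sigma(L)=0$. Then $\sigma$ kills $k(YL)$, so it gives a representation of $\TT_{Y_r}$ with the same image, where $Y_r=Y/YL=X\rtimes_rG$. We again call it $\sigma$. Choose a positive $d\in\TT_{Y_r}$ with $\sigma(d)$ compact and nonzero. The Fock representation is faithful, so some $w=t(\zeta)^*d\,t(\zeta)$ has $b=E(w)\ne0$. Choose $v\in L^2(G)$ with $\inn{v}{\lambda(b)v}>0$, and $c\in C_r^*(G)$ with $\sigma(c)\ne0$. In the coordinates \eqref{Y} for $Y_r$, put $z_n=v\otimes e_n\otimes c$. By Lemma~\ref{escape},
\[
\sigma\bigl(t(z_n)^*w\,t(z_n)\bigr)\longrightarrow\inn{v}{\lambda(b)v}\,\sigma(c^*c)\ne0.
\]
On the other hand, the operators $\sigma(t(z_n))$ are uniformly bounded and have orthogonal ranges, so their adjoints tend strongly to $0$. As $\sigma(w)$ is compact, the left side tends to $0$ in norm. This is again a contradiction.

\smallskip
\emph{Failure of} (4). Choose a compact $G$-space $\Omega$ with no invariant probability measure. Put $D=C(\Omega)$, $A=\C\oplus D$ and $X=D^3$. We regard $X$ as a right module over the summand $D$, with left action
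\[
(z,f)\cdot(x_1,x_2,x_3)=(zx_1,fx_2,fx_3).
\]
The three basis vectors are fixed by $G$. The first gives a partial isometry in $\OO_X$ from $1_D$ to $1_\C$. The other two give Cuntz isometries in the corner of $1_D$, commuting with $D$. By the universal property,
\[
\OO_X\cong M_2\otimes\OO_2\otimes D,
\]
with $G$ acting only on $D$. So $\OO_X\rtimes G$ has no elementary subquotient.

Put $Y=X\rtimes G$ and $N=\ker(C^*(G)\to D\rtimes G)$. Then $N\oplus0\subset\ker\phi_Y$. The trivial representation $\chi$ of $C^*(G)$ is nonzero on $N$. Otherwise it would extend to a state of $D\rtimes G$ with a $G$-fixed GNS vector, and this would give an invariant state on $D$. Consequently the character $\chi\oplus0$ of $C^*(G)\oplus(D\rtimes G)$ vanishes on $J_Y$. It also vanishes on $\inn YY$. Together with the zero map on $Y$, it is thus a Cuntz-Pimsner covariant representation. So $\OO_Y$ has a character, and hence an elementary subquotient.
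\end{proof}

If $G$ is second countable, then $\Omega$ can be chosen metrizable, and both examples are separable. In the first one, $\OO_X=\OO_\infty$.

Finally we fix the correspondence and let the group vary. The automorphism group $\Aut(X,A)$ acts on $\KK(X)$ and on $J_X^{**}$. The next result gives a criterion for the inclusion discussed in the concluding section of \cite{BKQR}. Its proof is an equivariant form of Lance's argument for the weak expectation property (see \cite[Section~3.6]{BO} and \cite{BEWinj}). Recall that $X$ is hyperrigid exactly when $\overline{\phi_X(J_X)X}=X$ \cite{Kim}. The reverse inclusion for such $X$ goes back to \cite{KR}; see also \cite{DT2}.

\begin{thm}\label{fixed}
For a correspondence $(X,A)$, the following are equivalent:
\begin{enumerate}
\item $J_X\rtimes G\subset J_{X\rtimes G}$ for every action of every locally compact group $G$ on $(X,A)$;
\item there is an $\Aut(X,A)$-equivariant completely positive contraction $P:\KK(X)\to J_X^{**}$ with $P(\phi_X(a))=a$ for all $a\in J_X$.
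\end{enumerate}
If $X$ is hyperrigid, these hold if and only if $X$ has the Hao-Ng property for every action of every locally compact group.
\end{thm}

\begin{proof}
Put $J=J_X$ and $K=\KK(X)$. By maximality of the Katsura ideal, the inclusion in (1) holds exactly when $\phi_X\rtimes G:J\rtimes G\to K\rtimes G$ is injective.

Assume (2), and let $(\pi,U)$ be a nondegenerate covariant representation of $(J,G)$ on $H$. Complete $K\odot H$ with respect to the semi-inner product
\[
\inn{x\otimes h}{x'\otimes h'}=\inn{h}{\pi^{**}(P(x^*x'))h'}.
\]
Left multiplication by $K$ and the diagonal action of $G$ give a covariant representation $(\rho,V)$ of $(K,G)$. The map $\pi(a)h\mapsto\phi_X(a)\otimes h$ extends to an isometry intertwining $(\pi,U)$ with $(\rho\circ\phi_X,V)$. So $\pi\times U$ vanishes on the kernel of $\phi_X\rtimes G$, and (1) follows.

Assume (1), and let $\pi$ be the universal representation of $J$ on $H$. Every automorphism of $J$ is unitarily implemented on $H$. Let $G$ be the discrete group of pairs $(\theta,u)$, where $\theta\in\Aut(X,A)$ and $u$ is a unitary implementing $\theta$ on $J$. It acts on $(X,A)$ through the first coordinate, and the second coordinate $U$ makes $(\pi,U)$ covariant.

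Since $J\rtimes G$ embeds in $K\rtimes G$, there is a covariant representation $(\rho,V)$ of $(K,G)$ on a larger Hilbert space such that $(\rho\circ\phi_X,V)$ restricts to $(\pi,U)$ on $H$. Let $P$ be the compression of $\rho$ to $H$. Then $P$ is $G$-equivariant and $P\circ\phi_X=\pi$ on $J$. The pairs $(\mathrm{id},u)$ with $u\in\pi(J)'$ act trivially on $K$, so $P(K)\subset\pi(J)''=J^{**}$. As $G$ maps onto $\Aut(X,A)$, this proves (2).

Now let $X$ be hyperrigid, let $G$ act, and put $Y=X\rtimes G$. Then $J\rtimes G$ acts nondegenerately on $Y$. If $(e_i)$ is an approximate identity of $J\rtimes G$ and $b\in J_Y$, then $\phi_Y(e_ib)\to\phi_Y(b)$ in norm, because $\phi_Y(b)$ is compact. As $\phi_Y$ is isometric on $J_Y$, we get $b=\lim e_ib\in J\rtimes G$. Thus $J_Y\subset J\rtimes G$, and Proposition~\ref{criterion} finishes the proof.
\end{proof}

For a row-finite graph, the space $\delta_vX$ is finite-dimensional for each vertex $v$. Compressing to these spaces and taking normalized traces gives a map $P$ as in (2). This recovers the result of \cite{KR} for such graphs.

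\section{Hao-Ng for reduced crossed products}

Although the reduced isomorphism always holds \cite{DT1,MS}, the equality of ideals from which \cite{BKQR} derived it does not. The following extends \cite[Theorem~5.5(1)]{BKQR} to locally compact groups and supplies its converse.

\begin{thm}\label{exact}
An action of $G$ on $A$ is exact if and only if
\[
J_X\rtimes_rG=J_{X\rtimes_rG}
\]
for every $G$-correspondence $X$ over $A$. In particular, this equality holds for all $G$-correspondences if and only if $G$ is exact.
\end{thm}

\begin{proof}
If the action is exact, the two bounds for $J_{X\rtimes_rG}$ in Theorem~\ref{bound} coincide. If it is not, choose $I$ with $R_r(I)\ne I\rtimes_rG$ and take $X=X_I$.
\end{proof}

Nonexact discrete groups exist \cite{Osajda}, so the equality can fail.

The same construction rules out any intermediate completion as a substitute for the reduced one. A crossed-product functor $\rtimes_\mu$ assigns to each action of $G$ a completion between the full and the reduced one, functorially for equivariant homomorphisms. It is a \emph{correspondence functor} if it also extends to equivariant correspondences, so that $X\rtimes_\mu G$ is a correspondence over $A\rtimes_\mu G$. Such a functor is functorial for equivariant completely positive maps \cite[Theorem~4.9]{BEWex}.

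\begin{thm}\label{exotic}
Let $\rtimes_\mu$ be a correspondence functor. Suppose that for every $G$-correspondence $X$ over $A$ there is a homomorphism $\OO_{X\rtimes_\mu G}\to\OO_X\rtimes_\mu G$ that is the identity on $C_c(G,A)$ and $C_c(G,X)$. Then $A\rtimes_\mu G=A\rtimes_rG$. Hence $\rtimes_r$ is the only correspondence functor for which the canonical Hao-Ng isomorphism always holds.
\end{thm}

\begin{proof}
Take $X=X_0$, so that $\OO_X=\TT_X$, and put $B=A\rtimes_\mu G$ and $Y=X\rtimes_\mu G$. The equivariant expectation $E:\TT_X\to A$ induces a map $\TT_X\rtimes_\mu G\to B$. Composing it with the given homomorphism yields a bounded map $\OO_Y\to B$ that is the identity on $B$.

This map kills $k(\xi)k(\eta)^*$ for $\xi,\eta\in C_c(G,X)$, since the corresponding convolution product takes values in $t^{(1)}(\KK(X))\subset\ker E$. In $\OO_Y$, the ideal $J_Y$ lies in the closed span of these products. So $J_Y=0$, and Lemma~\ref{model} gives $B=A\rtimes_rG$. The last assertion follows from this and the reduced isomorphism \cite{DT1,MS}.
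\end{proof}

\section{Concluding remarks}

Three questions are left open.

First, we do not know whether $A\oplus A$ can always be replaced by $A$ in Theorem~\ref{main}(4). It can when $A=\C$, by Theorem~\ref{groups}. In Lemma~\ref{morita} the second copy of $A$ carries the large module that separates the two algebras, and that module is not countably generated. By contrast, $X_I$ can be taken countably generated when $A$ is separable and $G$ is second countable. In that case, conditions (2) and (3) of Theorem~\ref{main} need only be tested on countably generated correspondences.

Second, when $X$ is not hyperrigid, Theorem~\ref{fixed} deals with only one of the two inclusions. Theorem~\ref{bound} gives the other whenever the action on $A/J_X$ is regular, and no weaker condition on the pair $(A,J_X)$ will do. We have no criterion, in terms of $X$ alone, for that inclusion to hold under all group actions.

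Third, we do not know whether a regular action of a nonexact group must be residually regular. By Theorem~\ref{main}, this is the same as asking whether $A\rtimes G=A\rtimes_rG$ alone always implies the Hao-Ng property.

\end{document}
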